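\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ba}{\bm\alpha}
\newcommand{\bb}{\bm\beta}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

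\begin{document}

\title[Plane field gradings and index theory]{Plane field gradings and index theory in sutured and real Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Maslov index of any Whitney polygon is the obstruction to extending an explicit almost complex structure. It follows that the plane field grading of Gripp and Huang extends to sutured Floer homology, lifts to twisted coefficients, respects contact gluing maps and Spin$^c$ cobordism maps, and is unique up to a shift for closed manifolds. We extend it to real Heegaard Floer homology, where it gives an absolute $\Q$-grading for torsion Spin$^c$ structures. In both theories we also compute the whole polarization class, whose first component is the Maslov class: it is the topological index of a family of Dirac operators.
\end{abstract}

\maketitle

\section{Introduction}

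The Heegaard Floer homology $HF^\circ(Y,\fs)$ of Ozsv\'ath and Szab\'o~\cite{OS1} carries a relative grading by $\Z/\dv(\fs)$, where $\dv(\fs)$ is the divisibility of $c_1(\fs)$. Gripp and Huang~\cite{GH} lifted it to an absolute grading by the set $\PP(Y)$ of homotopy classes of oriented 2-plane fields. They showed that the contact invariant of $\xi$ has degree $[\xi]$, and that two degrees related by a cobordism map are the complex tangencies of some almost complex structure on the cobordism. Their grading was later matched with those of embedded contact homology and monopole Floer homology~\cite{Ra,CG}. Huang and Ramos~\cite{HR} constructed a bordered version and indicated a sutured one; see also~\cite{EVZ}.

We strengthen the theorem of~\cite{GH} in three ways. First, we replace its congruences by an identity of integers, valid for every polygon in every sutured diagram. Second, we extend the grading to the real Heegaard Floer homology of Guth and Manolescu~\cite{GM1,GM2} and to its sutured version~\cite{BGX}, which contains the ordinary theory as a special case. The only earlier absolute grading on the real theory that we know of is the $\Z/2$-grading of Srivastava~\cite{Sr}, which requires a homological condition on the fixed set. Third, we pass from the Maslov index to the index of an arbitrary family.

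We begin with notation. Coefficients are in $\Z/2$. Let $(M,\gamma)$ be a connected balanced sutured manifold~\cite{J1}, with a diagram $(\Sigma,\ba,\bb)$ having $d$ curves of each kind. Let $v_0$ be the usual vector field along $\bdry M$, which points in along $R_-$, out along $R_+$, and from $R_-$ to $R_+$ along $\gamma$. Let $\PP(M,\gamma)$ be the set of homotopy classes of oriented 2-plane fields equal to $v_0^\perp$ on $\bdry M$. A closed manifold $Y$ is treated by removing a ball around the basepoint. We extend plane fields over this ball by the standard contact structure for the orientation of $-Y$.

If $S$ is the spinor bundle of a relative Spin$^c$ structure, the homotopy classes of its unit sections with fixed boundary values form a $\Z$-torsor $\JJ(S)$. The plane fields in this Spin$^c$ structure form the quotient of $\JJ(S)$ by $H^1(M,\bdry M)$. A \emph{special cobordism} is obtained from $[0,1]\times M$ by attaching handles of index 1, 2 and 3 along the interior of $M$.

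\begin{thm}\label{main}
Every generator $\xx\in\TT_\alpha\cap\TT_\beta$ determines a nowhere zero vector field $v_\xx$ on $M$. The class $\gr(\xx)=[v_\xx^\perp]\in\PP(M,\gamma)$ has the following properties.
\begin{enumerate}
\item[(a)] It refines the splitting by Spin$^c$ structures and the relative grading. It lifts to a grading of the fully twisted complex by $\JJ(S)$, which refines the relative $\Z$-grading of that complex.
\item[(b)] The contact invariant $EH(\xi)\in SFH(-M,-\gamma)$ has degree $[\xi]$. If $M\subset\inte M'$ and $\xi$ is a contact structure on $M'\setminus\inte M$ without isolated components, then the gluing map of~\cite{HKM2} sends degree $\eta$ to degree $\eta\cup\xi$.
\item[(c)] Both gradings in (a) are preserved by the maps associated with Heegaard moves.
\item[(d)] Let $W$ be a special cobordism, with a Spin$^c$ structure $\ft$ relative to $[0,1]\times\bdry M$. If $\yy$ appears in $F_{W,\ft}(\xx)$, then $\ft$ is induced by an almost complex structure whose complex tangencies on the two ends are $v_\xx^\perp$ and $v_\yy^\perp$.
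\item[(e)] Let $\gr'$ be another grading by plane fields of the generators of all diagrams of closed manifolds. Suppose that it satisfies the first assertion of (a), and the untwisted forms of (c) and (d) on $\widehat{HF}$ and $HF^\infty$. Then there is one integer $k$ such that $\gr'=\gr+k$ on $\widehat{HF}(Y)$ for every $Y$.
\end{enumerate}
\end{thm}

\begin{rmk}
On $\widehat{HF}(Y)$ this is the grading of~\cite{GH}. Indeed, both gradings are invariant, refine the relative grading, and give degree $[\xi]$ to the generator defined by an open book for $\xi$; and every Spin$^c$ structure comes from a contact structure. The possibility of the lift in (a) is mentioned without proof in a footnote of~\cite{GH}. The cobordism statement there does not prescribe the Spin$^c$ structure of the almost complex structure.
\end{rmk}

A \emph{real} sutured manifold has an orientation-preserving involution $\tau$ exchanging $R_+$ and $R_-$, whose fixed set $C$ is a possibly empty 1-manifold. Here we only require $M/\tau$ to be connected. In a real diagram, $\tau$ reverses the orientation of $\Sigma\supset C$ and $\beta_i=\tau\alpha_i$. The real complex is the Floer complex of $\TT_\alpha$ and the fixed set $\Sym^d(\Sigma)^\tau$. Its generators are the $\tau$-invariant points of $\TT_\alpha\cap\TT_\beta$, and we write $\mu_R$ for its Maslov index.

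A vector field $v$ is \emph{real} if $\tau_*v=-v$. Let $\PP_R(M,\gamma)$ be the set of homotopy classes of nowhere zero real vector fields extending $v_0$, modulo one local move along $C$ described in Section~\ref{realfields}. Orient each $\alpha_i$ and give $\tau\alpha_i$ the induced orientation. For an invariant generator $\xx$, let $\sigma(\xx)$ be the sum of the local intersection signs of $\alpha_i$ with $\tau\alpha_i$ over the coordinates $x_i$ lying on $C$.

\begin{thm}\label{real}
For an invariant generator $\xx$ the field $v_\xx$ is real. Let $\gr_R(\xx)\in\PP_R(M,\gamma)$ be its class.
\begin{enumerate}
\item[(a)] The group $\Z$ acts transitively on the classes in each real Spin$^c$ structure $\fs$, with stabilizer $\{\frac12\langle c_1(\fs)\cup h,[M]\rangle : h\in H^1(M,\bdry M),\ \tau^*h=-h\}$. For every symmetric Whitney disk $\phi$ from $\xx$ to $\yy$ we have $\gr_R(\xx)=\gr_R(\yy)+\mu_R(\phi)$.
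\item[(b)] The grading $\gr_R$ is preserved by the maps associated with real Heegaard moves.
\item[(c)] Let $(Y,\tau)$ be closed, with a basepoint $z\in C$, and let $c_1(\fs)$ be torsion. If $\gr^\Q$ is the grading of Ozsv\'ath and Szab\'o, then
\[
\gr_R^\Q(\xx)=\frac12\gr^\Q(\xx)+\frac14\Big(\sigma(\xx)-\sign\big(\alpha_i\cdot\tau\alpha_j\big)_{i,j}\Big)
\]
defines an absolute $\Q$-grading on $HFR^\circ(Y,\tau,\fs)$ which is independent of the diagram. Here $\sign$ denotes the signature, and the variable recording $n_z$ has degree $-1$.
\end{enumerate}
\end{thm}

If $M$ consists of two copies of a manifold exchanged by $\tau$, then $\gr_R$ is the grading of Theorem~\ref{main} on one copy.

Now let $\Omega$ be the space of paths in $\Sym^d(\Sigma)$ from $\TT_\alpha$ to $\TT_\beta$, or to $\Sym^d(\Sigma)^\tau$ in the real case. Comparing the tangent spaces at the two ends of a path gives the \emph{polarization class} $\rho:\Omega\to U/O$; see~\cite{CJS}. On fundamental groups it is the Maslov index, and its higher components govern the orientations and framings of moduli spaces. Orientations are treated in~\cite{AM}. In the real case, Bonciocat~\cite{Bo} computed the obstructions to $\Z/2$-gradings and to orientations, and proposed that $\rho$ should be a pushforward in $KR$-theory, as in monopole Floer theory.

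Each path determines a spinor bundle on $M$, and the constant path at a generator $\xx$ gives the bundle $S_\xx$ of $v_\xx$. A family of paths parametrized by a finite complex $B$ therefore gives a family $S_\xx\otimes\LL$, where $\LL$ is a line bundle on $B\times M$ trivialized along $B\times\bdry M$.

\begin{thm}\label{pol}
Let $\pi_!$ be the pushforward along $M$ defined by $S_\xx$. For a real diagram and an invariant generator $\xx$,
\[
\rho|_B=\pi_!(\LL-1)\in KO^1(B)=[B,U/O].
\]
For an ordinary diagram, $\rho|_B$ is the image of $\pi_!(\LL-1)\in K^1(B)=[B,U]$.
\end{thm}

\begin{cor}\label{cup}
Consider a pointed diagram of genus at least 4 for a closed manifold $Y$, and a generator in a Spin$^c$ structure $\fs$. The polarization class of $\widehat{CF}(Y,\fs)$ vanishes on all finite complexes in the corresponding component of $\Omega$ if and only if $c_1(\fs)$ is torsion and $\langle a_1\cup a_2\cup a_3,[Y]\rangle$ is even for all $a_i\in H^1(Y;\Z)$.
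\end{cor}

For example, $\widehat{CF}(T^3)$ is $\Z$-graded in its torsion Spin$^c$ structure, but its polarization class is nonzero.

\begin{rmk}
We prove no real analogues of Theorem~\ref{main}(b), (d) or (e), and we do not compare $\gr_R^\Q$ with the grading of~\cite{Sr}. Theorem~\ref{pol} is an equality of homotopy classes for each diagram. We do not study its coherence under loops of Heegaard moves, a question also raised in~\cite{Bo}.
\end{rmk}

Our vector fields are those of~\cite{GH}, written so that they vary continuously with a point of $\TT_\alpha$. The use of spinors and relative Euler numbers follows Kronheimer and Mrowka~\cite{KM}. Comparisons of the index of a curve with the Seiberg--Witten index appear in work of Hutchings~\cite{Hu} and Perutz~\cite{Pe}. We do not use the combinatorial index formulas of~\cite{Li,Sa}.

Section~2 contains the construction, the index formula for polygons, and the proof of Theorem~\ref{main}(a). Parts (b) and (d) are proved in Sections~3 and~4, and parts (c) and (e) in Section~5. Section~6 treats the real theory and Section~7 the polarization class.

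\section{The absolute grading}

\subsection{Spinors}\label{spinors}

A \emph{spinor bundle} on an oriented Riemannian 3-manifold is a Hermitian bundle $S$ of rank two with an oriented isometry from $\mathbb P(S)$ to the unit tangent bundle. On a 4-manifold $X$ we use instead the bundle of positive orthogonal complex structures, so that $S$ is the bundle usually called $S^+$. On $\R\times M$ the two notions agree through $J\mapsto J\bdry_s$. A unit vector field, or an almost complex structure, is the same as a pair $(S,\Phi)$ with $\Phi$ a unit section, up to unique isomorphism. We normalize nowhere zero sections without comment. On a sutured manifold, a spinor bundle comes with a section over $\bdry M$ inducing $v_0$, which all sections and isomorphisms must respect.

Given a unit vector $\nu$, the \emph{stereographic coordinate} of a unit vector $c\nu+w$, with $w\perp\nu$, is $h=w/(1+c)$. If $J_0$ is an almost complex structure on $X$ and $L$ is a line bundle, then $L\oplus(L\otimes\Lambda^2_\C TX)$ is a spinor bundle, as follows. For a unit vector $T$, the spinor $(p,\,p\,T\wedge h)$ corresponds to the $J$ for which $JT$ has coordinate $h$ with respect to $\nu=J_0T$. The choice of $T$ is immaterial, since $SU(2)$ acts transitively on unit vectors and commutes with every $J$.

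If $\Phi$ is a unit section of $S$ over $\bdry X$, let $e(X;\Phi)$ be the signed count of zeros of an extension. It is additive under gluing. For connected $X$ it vanishes exactly when $\Phi$ extends without zeros. The difference in $\JJ(S)$ is
\[
\Phi_0-\Phi_1=e([0,1]\times M;\Phi_0,\Phi_1),
\]
with $\Phi_s$ placed on $\{s\}\times M$. An automorphism of $S$ in the class $h\in H^1(M,\bdry M)$ translates $\JJ(S)$ by $\pm\langle c_1(S)\cup h,[M]\rangle$; compare~\cite[\S28]{KM}. When a disconnected manifold occurs at an intermediate stage of a handle decomposition, we identify sections whose total difference is zero. If the complex tangencies $\xi$ on $\bdry X$ have torsion Chern class, then
\begin{equation}\label{theta}
4e(X;\Phi)=c_1(S)^2-2\chi(X)-3\sign(X)-\theta(\xi),
\end{equation}
where $\theta$ is the invariant of Gompf~\cite{Go}.

\subsection{The construction}\label{constr}

Fix a metric, and hence a complex structure, on $\Sigma$. Let $U_\alpha$ be the compression body of $\ba$, oriented so that $\Sigma\subset\bdry U_\alpha$, with outward normal $\nu$ along $\Sigma$. Let $v^\alpha$ be its standard gradient-like field, which points out along $\Sigma$ and equals $\nu$ along $\bdry\Sigma$. Near the disk bounded by $\alpha_i$, take coordinates $(\zeta,w)\in D^2\times[-1,1]$ in which $v^\alpha=(\zeta,-2w)$. Writing $\zeta=re^{i\vartheta}$, we arrange that $\bdry_r$ is normal to $\Sigma$, and that $\bdry_\vartheta$ and $\bdry_w$ are orthogonal and of equal length along $\alpha_i$.

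Let $\xx$ be any point of $\TT_\alpha$, and regard $x_i$ as a point of $\bdry D^2$. Choose a function $b\ge0$ which is 1 near the radius $[0,x_i]\times\{0\}$ and 0 near $w=\pm1$. Define
\[
v^\alpha_\xx=(\zeta-2b\,x_i,\,-2w)
\]
in these charts, and $v^\alpha_\xx=v^\alpha$ elsewhere. A zero would lie on the radius and satisfy $|\zeta|=2$, so there is none.

Along $\Sigma$, this field is a negative multiple of $\nu$ only at the points $x_i$. Measure $\vartheta$ from $x_i$. Then the tangential part near $x_i$ is $2\sin\vartheta\,\bdry_\vartheta-2w\,\bdry_w$. To first order this is $2\bar\omega\,\bdry_\vartheta$, where $\omega$ is a holomorphic coordinate centered at $x_i$ with $\bdry_\vartheta\omega=1$ there. Let $L_\xx=\mathcal O(x_1+\dots+x_d)$, with its canonical section $p$. The stereographic coordinate $h^\alpha_\xx$ of $v^\alpha_\xx|_\Sigma$ therefore has the following property.
\begin{enumerate}
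\item[$(*)$] The product $p\,h^\alpha_\xx$ is a continuous section of $L_\xx\otimes T\Sigma$. Under the identification $L_\xx|_{x_i}=T_{x_i}\Sigma$ given by $dp$, its value at $x_i$ is $a\otimes a$ for a nonzero vector $a$ tangent to $\alpha_i$.
\end{enumerate}

Write $M=U_\alpha\cup([0,1]\times\Sigma)\cup-U_\beta$. For $\xx\in\TT_\alpha\cap\TT_\beta$, let $v_\xx$ be $v^\alpha_\xx$ on $U_\alpha$ and $-v^\beta_\xx$ on $U_\beta$. On $\{t\}\times\Sigma$, let it have stereographic coordinate
\begin{equation}\label{interp}
(1-t)\,h^\alpha_\xx-t\,h^\beta_\xx
\end{equation}
with respect to $\bdry_t$. If $a,a'\in\C$ are linearly independent over $\R$, then $(1-t)a^2-ta'^2\ne0$ for $t\in[0,1]$. So \eqref{interp} has a pole at each $x_i$ for every $t$, and $v_\xx$ is continuous. Let $(S_\xx,\Phi_\xx)$ be the corresponding spinor bundle and section.

The choices made form a connected set. By taking $b$ with small support, we see that $v_\xx$ is a gradient-like field modified near the flow lines through the $x_i$. Hence it lies in the Spin$^c$ structure of $\xx$. Exchanging $\ba$ and $\bb$ reverses the orientation of $M$ and replaces $v_\xx$ by $-v_\xx$. Thus \emph{the diagrams $(\Sigma,\ba,\bb)$ and $(\Sigma,\bb,\ba)$ assign the same oriented plane field to $\xx$}. We refer to this as duality.

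\subsection{The index of a polygon}\label{polygon}

Let $\ba^1,\dots,\ba^m$ be sets of $d$ attaching curves on $\Sigma$. Let $\Delta$ be a $2m$-gon with right angles whose sides are alternately \emph{edges} $E_1,\dots,E_m$, in clockwise order, and \emph{ends}. A Whitney polygon is a map $u:\Delta\to\Sym^d(\inte\Sigma)$ which sends $E_j$ to $\TT_{\alpha^j}$ and each end to a transverse intersection point. The associated 4-manifold is
\[
X=(\Delta\times\Sigma)\cup\bigcup_j(E_j\times U_{\alpha^j}).
\]
We allow the curves $\ba^j$ to move by an isotopy along $E_j$.

Let $L\to\Delta\times\Sigma$ be the pullback of the line bundle of the universal divisor, and $p$ its canonical section. The product complex structure gives a spinor bundle
\begin{equation}\label{bundle}
L\oplus(L\otimes T\Delta\otimes T\Sigma).
\end{equation}
Let $T$ be the counterclockwise unit tangent of $\bdry\Delta$. On $E_j\times U_{\alpha^j}$ define an almost complex structure by $JT=v^{\alpha^j}_{u(s)}$, for $s\in E_j$. Along $E_j\times\Sigma$ it corresponds to the spinor $(p,q)$ with $q=T\otimes p\,h^{\alpha^j}_{u(s)}$, which is nowhere zero by $(*)$. Gluing by this spinor extends \eqref{bundle} to a spinor bundle $S_u$ on $X$.

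Extend $q$ linearly across each end, and by zero over $\Delta\times\bdry\Sigma$. We obtain a nowhere zero section $\Phi_u$ over $\bdry X$. The vectors $T$ on the two sides of an end are opposite, so this interpolation is \eqref{interp}. Hence $\Phi_u$ restricts to $\Phi_\xx$ on the 3-manifold at a corner $\xx$, viewed as an incoming end. By duality, we may view any end as outgoing.

Let $\mu(u)$ be the Maslov index, for a fixed conformal structure on $\Delta$. Trivialize $u^*T\Sym^d(\Sigma)$ and follow the tangent spaces of the tori counterclockwise around $\bdry\Delta$. At each end, rotate each of the $d$ tangent lines clockwise, by an angle in $(0,\pi)$, onto the next one. If $\ell$ is the Maslov index of the resulting loop, the Riemann--Roch theorem~\cite[\S11]{Se} gives
\begin{equation}\label{RR}
\mu(u)=d+\ell.
\end{equation}

\begin{thm}\label{index}
For every Whitney polygon, $e(X;\Phi_u)=\mu(u)$.
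\end{thm}

\begin{proof}
The section is already defined and nonzero on each $E_j\times U_{\alpha^j}$. So we extend $q$ over $\Delta\times\Sigma$ and count the zeros of $(p,q)$.

\textit{Step 1: the resultant.} At a point of $\Delta$ where $u$ consists of distinct points $x_1,\dots,x_d$, the value of $q$ at $x_i$ lies in $T\Delta\otimes(T_{x_i}\Sigma)^{\otimes2}$. The product of these values is an element
\[
Q\in(T\Delta)^{\otimes d}\otimes\big(\det T\Sym^d(\Sigma)\big)^{\otimes2}.
\]
We claim that $Q$ extends continuously across the diagonal. Suppose that $x_1,\dots,x_k$ lie in a chart with coordinate $\omega$. Trivialize $T\Delta$, trivialize $L$ so that $p=\prod_i(\omega-x_i)$, and write $q=\tilde q\,\bdry_\omega$. These points contribute the factor
\[
\frac{\prod_i\tilde q(x_i)}{\prod_{i\ne j}(x_i-x_j)}\,(\bdry_{x_1}\wedge\dots\wedge\bdry_{x_k})^{\otimes2}
=\pm\prod_i\tilde q(x_i)\,(\bdry_{s_1}\wedge\dots\wedge\bdry_{s_k})^{\otimes2},
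\]
where the $s_i$ are the elementary symmetric functions, whose Jacobian is the Vandermonde determinant. This proves the claim. It also shows that $Q$ vanishes exactly at the points of $\Delta$ over which $(p,q)$ has a zero.

\textit{Step 2: the zeros.} Perturb $u$ so that it meets the diagonal in finitely many points. Choose $q$ so that $(p,q)$ has finitely many zeros, none of them over these points. Near a zero, $p=\omega-x_i$ with $x_i$ a function on $\Delta$. So the local degree of $(p,q)$ equals that of the factor $\tilde q(x_i)$ of $Q$. Hence $e(X;\Phi_u)$ is the winding number of $Q$ around $\bdry\Delta$.

\textit{Step 3: the boundary.} Along an edge, $Q=T^{\otimes d}\otimes(a_1\wedge\dots\wedge a_d)^{\otimes2}$ by $(*)$. Across an end, each factor moves linearly from $T\otimes a^2$ to $-T\otimes a'^2$. If $a'$ is a positive multiple of $e^{-i\varphi}a$ with $0<\varphi<\pi$, the argument changes by $\pi-2\varphi$. The same change results from turning $T$ around the two corners and rotating $a$ clockwise by $\varphi$. The vector $T$ then makes one full turn around $\bdry\Delta$, so the winding number of $Q$ is $d+\ell$.
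\end{proof}

\subsection{The relative grading}\label{relative}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For a Whitney disk $\phi$ from $\xx$ to $\yy$ we have $X=[0,1]\times M$. Parallel transport in $S_\phi$ gives a homotopy class of isomorphisms $g_\phi:S_\xx\to S_\yy$, compatible with juxtaposition of disks.

The restriction $H^1(M,\bdry M)\to H^1(\Sigma,\bdry\Sigma)$ is dual to the injection $H_2(M)\to H_1(\Sigma)$ which takes a periodic domain to its $\alpha$-boundary. So $g_\phi$ is determined by its restriction to $\Sigma$, which is the transport of $L$ along the $\alpha$-edge of $\phi$. When $\xx=\yy$, this transport is dual to the $\alpha$-boundary of $\phi$. Thus, up to an overall sign, $g_\phi$ is dual to the class of $\phi$ in $H_2(M)$.

Fix a spinor bundle $S$. Consider the complex generated by the pairs $(\xx,g)$, with $g$ a homotopy class of isomorphisms $S_\xx\to S$, in which a disk $\phi$ leads from $(\xx,g)$ to $(\yy,gg_\phi^{-1})$. Choosing one $g$ for each $\xx$ turns $\phi\mapsto g_\phi$ into an additive assignment, and identifies this complex with the fully twisted complex of~\cite[\S8]{OS2}. Define
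\[
\gr(\xx,g)=[g\Phi_\xx]\in\JJ(S).
\]
Theorem~\ref{index} says that $\gr(\xx,g)-\gr(\yy,gg_\phi^{-1})=\mu(\phi)$ in $\Z$. Dividing by $H^1(M,\bdry M)$ gives the untwisted statement.
\end{proof}

\subsection{Three local models}

For $n=0,1,2$, let $H_n$ be the following diagram.
\begin{itemize}
\item $H_0$ is a punctured torus with two curves meeting once.
\item $H_1$ is an annulus with two core circles meeting twice.
\item $H_2$ is a pair of pants, with $\alpha_1,\beta_1,\alpha_2$ parallel to the three boundary circles, $\beta_2$ parallel to $\alpha_2$, and $|\alpha_i\cap\beta_j|=2\delta_{ij}$. This is the model for a handleslide.
\end{itemize}
The sutured manifold $N_n$ of $H_n$ is $S^3$ with $n+1$ balls removed. Let $Z_n$ be the special cobordism from $n+1$ product balls to $N_n$ given by $n$ one-handles. It is a 4-ball. Let $\Theta$ and $\Theta'$ be the top and bottom generators of $H_n$.

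\begin{lemma}\label{local}
There is an almost complex structure on $Z_n$ for which $J\bdry_s$ is the product field on the incoming end, $v_0$ on the sides, and $v_\Theta$ on $N_n$. The same holds for $Z_n$ turned into a cobordism from $N_n$ to the balls, with $v_{\Theta'}$ on $N_n$.
\end{lemma}

\begin{proof}
Let $k$ be the Euler number of the first boundary condition on the 4-ball $Z_n$. In each model, a rotation of the surface exchanges $\ba$ and $\bb$. The top generator of the exchanged diagram is the point $\Theta'$. By duality, the second boundary condition also has Euler number $k$.

The generators $\Theta$ and $\Theta'$ are joined by $n$ bigons, so $\Phi_\Theta-\Phi_{\Theta'}=n$ by Theorem~\ref{index}. Join the two cobordisms by $[0,1]\times N_n$. The union has Euler number $2k+n$, Euler characteristic $1-n$, and no second homology. Its boundary condition extends over $n+1$ disjoint 4-balls. Comparing these two fillings by \eqref{theta} gives
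\[
4(2k+n)=-2(1-n)+2(n+1)=4n.
\]
Hence $k=0$.
\end{proof}

We can \emph{insert} $H_n$ into any diagram, in place of $n+1$ disks disjoint from the curves. Over these disks $v_\xx$ is the product field. So the lemma gives an almost complex cobordism from $v_\xx$ to $v_{\xx\times\Theta}$, and one from $v_{\xx\times\Theta'}$ to $v_\xx$.

\section{The contact invariant and the gluing maps}

\subsection{Contact structures and contact handles}

Let $\xi$ be a contact structure for which $\bdry M$ is convex with dividing set $\gamma$. Consider the vector fields along $\bdry M$ which are positively transverse to $\xi$, point out along $R_+$ and in along $R_-$, and are positively tangent to the dividing set. They form a nonempty convex set, and linear interpolation joins each of them to $v_0$ without zeros. This defines $[\xi]\in\PP(M,\gamma)$, and likewise the class $\eta\cup\xi$ in Theorem~\ref{main}(b). By duality, $SFH(-M,-\gamma)$ is also graded by $\PP(M,\gamma)$.

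Juh\'asz and Zemke~\cite{JZ} showed that a gluing map is a composite of maps for Heegaard moves and the following maps for contact handles.
\begin{itemize}
\item A 0-handle or a 1-handle adds a disk or a band to $\Sigma$. The map is the identity on generators.
\item A 2-handle adds a band and two curves which run over it and cross there at one point $c$. The map is $\xx\mapsto\xx\times c$.
\item For a 3-handle, the suture being filled has a neighborhood $H_1$ in the diagram, which is replaced by a disk. The map is $\xx\times\Theta'\mapsto\xx$ and $\xx\times\Theta\mapsto0$.
\end{itemize}
A partial open book presents $(M,\xi)$ as a product with contact 2-handles attached. The generator defining $EH(\xi)$ in~\cite{HKM1} is the tuple of the points $c$. Gluing maps carry contact invariants to contact invariants~\cite{HKM2}.

\subsection{Proof of Theorem~\ref{main}(b)}

Heegaard moves are treated in Section~\ref{moves}, independently of this section. Suppose that the map for a contact $i$-handle sends $\xx$ to $\xx'$. The fields $v_\xx$ and $v_{\xx'}$ can be chosen to agree outside a standard neighborhood of the handle, and to be given in that neighborhood by models independent of $M$ and $\xx$. For $i=2$, this holds because the two new critical points and the flow line through $c$ all lie in the handle. In the other cases it is immediate from the diagrams. The contact structure on the handle is also a fixed model, so the comparison takes place in a fixed ball. Hence
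\[
\gr(\xx')=(\gr(\xx)\cup\xi)+\kappa_i
\]
for integers $\kappa_i$ which depend only on $i$. Each can be computed in one example with $c_1=0$.

The standard contact structure on a product $[0,1]\times\Sigma$ is transverse to $\bdry_t$, and so is the interpolation above. Its class is therefore the degree of the only generator. This gives $\kappa_0=\kappa_1=0$.

Attach a 1-handle and a cancelling 2-handle to the standard ball. The result is the standard ball with the diagram $H_0$, so $\kappa_2=0$ by Lemma~\ref{local}. It follows that the generator defining $EH(\xi)$ has degree $[\xi]$, for every $\xi$.

Finally, remove a Darboux ball from the standard ball. The result has the diagram $H_1$. Its contact invariant is homogeneous and maps to the nonzero invariant of the ball, so it equals $\Theta'$. Thus $\gr(\Theta')$ is the class of the contact structure, and $\kappa_3=0$. \qed

\section{4-dimensional cobordisms and the $\Q$-grading}\label{cob}

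\begin{proof}[Proof of Theorem~\ref{main}(d)]
The map $F_{W,\ft}$ is the composite of maps for the 1-, 2- and 3-handles, and $\ft$ is determined by its restrictions to these three pieces~\cite{OS3,J2}. We treat the pieces separately.

\textsc{Case 1.} A 1-handle inserts $H_1$, and its map is $\xx\mapsto\xx\times\Theta$. A 3-handle removes $H_1$, and its map sends $\xx\times\Theta'$ to $\xx$ and $\xx\times\Theta$ to zero. Lemma~\ref{local} provides the almost complex structure. It induces $\ft$, because a Spin$^c$ structure on such a cobordism is determined by its restrictions to the ends.

\textsc{Case 2.} The map for the 2-handles counts triangles $u$ of index zero in a triple $(\Sigma,\ba,\bb,\bb')$, with corners $\xx$, $\Theta$ and $\yy$. The diagram $(\Sigma,\bb,\bb')$ is obtained from a diagram without curves by inserting copies of $H_0$ and $H_1$, and $\Theta$ is its top generator. If $Z$ is the corresponding cobordism, then $W=X\cup Z$; see~\cite{OS3,J2}. Lemma~\ref{local} extends $S_u$ over $Z$, together with a nowhere zero section extending $\Phi_\Theta$. By Theorem~\ref{index},
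\begin{equation}\label{triangle}
e(W;\Phi_\xx,\Phi_\yy)=\mu(u)
\end{equation}
for every triangle $u$. When $\mu(u)=0$ the section extends over $W$ without zeros.

It remains to identify $S_u$ with the Spin$^c$ structure of $u$ defined in~\cite[\S8]{OS1}. Remove from $X$ the arcs swept out by the critical points. Restriction to their complement is injective on $H^2$. On this complement, the unmodified gradient-like fields extend the product structure of $\Delta\times\Sigma$ to an almost complex structure $J_0$. Let $F$ be the surface formed by $\{p=0\}$ and the radii $[0,x_i]$ over the edges. Both Spin$^c$ structures are obtained from that of $J_0$ by a modification along $F$, with the same degree on a normal disk. So both differ from it by the class dual to $F$.
\end{proof}

The almost complex structure just found induces $S_u$ together with its identifications with $S_\xx$ and $S_\yy$. Thus the proof applies to the twisted cobordism maps as well.

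\begin{rmk}\label{closed}
For a closed manifold, put $\gr[\xx,i]=\gr(\xx)+2i$ as in~\cite{GH}. After stabilizing near $z$ if necessary, a polygon with $n_z=k$ can be replaced by one which avoids $z$, has the same Spin$^c$ structure, and has index smaller by $2k$. Hence (a), (c) and (d) hold for $HF^\pm$ and $HF^\infty$.

The generator for $S^3$ has the class of the standard contact structure on $-S^3$, for which $\theta=2$. Comparing \eqref{theta} and \eqref{triangle} with the definition of the rational grading in~\cite[\S7]{OS3}, we get $\gr^\Q=(\theta(\gr)-2)/4$ in torsion Spin$^c$ structures.
\end{rmk}

\section{Invariance under Heegaard moves and uniqueness}\label{moves}

\subsection{Heegaard moves}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We show that each term $\xx\mapsto\yy$ of each map comes with a spinor bundle on $[0,1]\times M$ whose Euler number relative to $\Phi_\xx$ and $\Phi_\yy$ is zero. This bundle gives an isomorphism $g':S_\xx\to S_\yy$, and the twisted map sends $(\xx,g)$ to $(\yy,gg'^{-1})$. So both gradings will be preserved.

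The map for an isotopy, or for a change of almost complex structure, counts strips of index zero with possibly moving boundary conditions. Here Theorem~\ref{index} applies directly.

The map for a handleslide from $\bb$ to $\bb'$ counts triangles of index zero. The diagram $(\Sigma,\bb,\bb')$ is built from one copy of $H_2$ and copies of $H_1$, and $X\cup Z=[0,1]\times M$. The proof of \eqref{triangle} applies unchanged. As in Section~\ref{relative}, $g'$ depends only on the $\alpha$-edge of the triangle, so we obtain the usual twisted map. Handleslides among the $\ba$ are symmetric.

A stabilization inserts $H_0$, and this case is Lemma~\ref{local}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}(e)]
Whenever $\widehat{HF}(Y,\fs)\neq0$, the difference $\gr'-\gr$ is a well-defined constant $k(Y,\fs)\in\Z/\dv(\fs)$. After a shift we may assume that it vanishes for $S^3$.

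Suppose that $F_{W,\ft}$ is nonzero from $(Y_0,\fs_0)$ to $(Y_1,\fs_1)$. Part (d), for the two gradings, gives two nowhere zero sections $\Phi$ and $\Phi'$ of the spinor bundle of $\ft$. By additivity of the Euler number, the integer $\Phi'-\Phi$ is the same on both ends. So $k(Y_0,\fs_0)$ and $k(Y_1,\fs_1)$ are reductions of a common integer.

Let $Y$ be a rational homology sphere, presented by surgery on a framed link. The linking matrix has a basis in which all leading principal minors are nonzero: choose a primitive vector of nonzero square and repeat in the quotient lattice, with the form given by orthogonal projection. After handleslides, we may therefore attach the handles one at a time so that every intermediate manifold is a rational homology sphere. Each step is negative definite in one of the two directions, and then it induces an isomorphism on $HF^\infty$ for every Spin$^c$ structure~\cite[\S9]{OS4}. Every Spin$^c$ structure on either end extends over the step. By induction, $k(Y,\fs)=0$.

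Now let $b_1(Y)>0$, and choose a knot $K$ of infinite order in $H_1(Y)$. Every integer surgery $Y'$ on $K$ has $b_1(Y')=b_1(Y)-1$. If $\widehat{HF}(Y,\fs)\ne0$, the surgery exact triangle~\cite[\S9]{OS2} gives a nonzero map $F_{W,\ft}$, in one direction or the other, between $(Y,\fs)$ and some such $(Y',\fs')$. The dual knot is rationally null-homologous, so every class in $H_2(Y')$ is represented in $Y\setminus K$. There $\fs$ and $\fs'$ agree, and therefore $\dv(\fs)$ divides $\dv(\fs')$. By induction on $b_1$ we have $k(Y',\fs')=0$, and it follows that $k(Y,\fs)=0$.
\end{proof}

\section{The real grading}

\subsection{Real vector fields}\label{realfields}

A \emph{real spinor bundle} has an antilinear involution which covers $\tau$, fixes the boundary section, and induces $v\mapsto-\tau_*v$ on $\mathbb P(S)$. Its invariant unit sections give real vector fields, and its isomorphism class is a real Spin$^c$ structure.

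A real vector field is normal to $C$, and so it frames $C$. Write $\fr(v_0')-\fr(v_1')$ for the total number of right-handed twists of one such framing relative to another. For invariant unit sections $\Phi_0,\Phi_1$ with vector fields $v_0',v_1'$, define
\begin{equation}\label{realdiff}
(\Phi_0-\Phi_1)_R=\tfrac12(\Phi_0-\Phi_1)-\tfrac14\big(\fr(v_0')-\fr(v_1')\big).
\end{equation}
Along $C$ the invariant spinors form a real plane bundle, whose unit circle double covers the circle of unit normals. So the two framings differ on a component $C_j$ by $2m_j$, where $m_j$ is the winding number of $\Phi_0$ relative to $\Phi_1$.

On a small invariant ball $D$ centered on $C$, we may take the bundle to be $\C^2$ with complex conjugation and a given section to be constant. We may then replace the section by a based equivariant map $D/\bdry D\to S^3$. Both spaces are 3-spheres with a rotation of order two. Equivariant isometries realize all choices of sign for the degrees on the sphere and on the fixed circle. In particular, one such replacement raises the class in $\JJ(S)$ by 1 and the framing by 2. We call this replacement, or its inverse, a \emph{twist}. It is the local move in the definition of $\PP_R(M,\gamma)$.

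\begin{lemma}\label{torsor}
The number \eqref{realdiff} is an integer, and it takes every integer value as $\Phi_0$ varies. It vanishes if and only if $\Phi_0$ and $\Phi_1$ are related by invariant homotopies and twists.
\end{lemma}

\begin{proof}
Join the two sections by a generic invariant section over $[0,1]\times M$. The number of its zeros on $[0,1]\times C$ is $\sum m_j$ modulo 2, and the other zeros come in pairs of equal sign. So $\Phi_0-\Phi_1\equiv\sum m_j\pmod 2$, which proves integrality. A modification in two balls exchanged by $\tau$ changes \eqref{realdiff} by $\pm1$.

A twist does not change \eqref{realdiff}. Conversely, suppose that \eqref{realdiff} vanishes, and apply twists until every $m_j$ is zero. Then $\Phi_0-\Phi_1=0$, and the joining section can be chosen without zeros on $[0,1]\times C$. The remaining orbits of zeros have total sign zero. They can be cancelled in pairs along arcs in the connected manifold $[0,1]\times(M\setminus C)/\tau$.
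\end{proof}

Thus the invariant sections, up to homotopy and twists, form a $\Z$-torsor. The classes of real automorphisms in $H^1(M,\bdry M)$ are exactly the $h$ with $\tau^*h=-h$, as one sees by integrating an anti-invariant closed form. An automorphism does not change the vector field, so it translates the torsor by $\pm\frac12\langle c_1(S)\cup h,[M]\rangle$. This proves the first assertion of Theorem~\ref{real}(a).

\subsection{The relative grading}

Choose a $\tau$-invariant metric on $\Sigma$, and transport the choices of Section~\ref{constr} from $U_\alpha$ to $U_\beta$ by $\tau$. If $\xx$ is invariant, then $h^\beta_\xx=\tau_*h^\alpha_\xx$, and \eqref{interp} shows that $v_\xx$ is real. Let $\fr(\Sigma)$ be the framing of $C$ by the normal to $\Sigma$.

\begin{lemma}\label{framing}
We have $\fr(v_\xx)=\fr(\Sigma)-\sigma(\xx)$.
\end{lemma}

\begin{proof}
We count the points of $C$ at which $v_\xx=-\bdry_t$. These are the coordinates $x_i\in C$. Near one of them, take a holomorphic coordinate $\omega$ in which $\tau$ is conjugation, and let $\alpha_i$ have direction $e^{-i\epsilon}$. The local sign of $\alpha_i\cdot\tau\alpha_i$ is that of $\sin2\epsilon$. The polar part of \eqref{interp} at $t=\frac12$ is a positive multiple of $-i\sin(2\epsilon)/\omega$. If $\sin2\epsilon>0$ and $\omega$ increases along the real axis, then $v_\xx$ passes from the side of $+i$, through $-\bdry_t$, to the side of $-i$. Since $(1,i,\bdry_t)$ is positively oriented, this is a left-handed turn. The other sign gives a right-handed turn.
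\end{proof}

Call a polygon \emph{symmetric} if $u\circ\iota=\tau\circ u$, where $\iota$ is a reflection of $\Delta$ whose axis joins an incoming end $\xx$ to an outgoing end $\yy$. Half of it is a polygon with one edge on $\Sym^d(\Sigma)^\tau$, and $\mu_R(u)$ is the index of this half. For disks, the next formula is due to Guth and Manolescu~\cite[\S4]{GM1}.

\begin{lemma}\label{realindex}
For a symmetric polygon, $\mu_R(u)=\frac12\mu(u)+\frac14\big(\sigma(\xx)-\sigma(\yy)\big)$.
\end{lemma}

\begin{proof}
Let $\Lambda=T\Sym^d(\Sigma)^\tau$. Splitting sections into invariant and anti-invariant parts gives $\mu=\mu_R+\mu'$, where $\mu'$ is the index of the half polygon with $i\Lambda$ in place of $\Lambda$.

At an invariant generator, let $\varphi_1,\dots,\varphi_d\in(0,\pi)$ be the angles, with multiplicity, at which $e^{-i\varphi}T\TT_\alpha$ meets $\Lambda$. In the formula \eqref{RR} for the half polygon, the end $\yy$ contributes $-\sum\varphi_k(\yy)/\pi$ and the end $\xx$ contributes $\sum\varphi_k(\xx)/\pi-d$. Replacing $\Lambda$ by $i\Lambda$ leaves all other contributions unchanged. It raises each $\varphi_k<\pi/2$ by $\pi/2$ and lowers the others by $\pi/2$.

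For a pair of coordinates exchanged by $\tau$, we have $\Lambda=\{(\omega,\bar\omega)\}$ and $T\TT_\alpha=\R a\oplus\R a'$. The two angles solve $e^{-2i\varphi}aa'\in\R$, so they differ by $\pi/2$ and their changes cancel. For a coordinate on $C$, we have $\varphi>\pi/2$ exactly when the local sign is positive. Hence $\sum\varphi_k$ changes by $-\sigma\pi/2$, and $\mu'=\mu_R+\frac12(\sigma(\yy)-\sigma(\xx))$.
\end{proof}

For a symmetric polygon, $\iota\times\tau$ extends to an involution of $X$. It lifts antilinearly to $L$, preserving $p$. We lift it to \eqref{bundle} by acting on $T\Delta\otimes T\Sigma$ by $-\iota_*\otimes\tau_*$. This lift induces $J\mapsto-(\iota\times\tau)_*J$ and preserves the spinor $(p,q)$ on the boundary. So $S_u$ is real and $\Phi_u$ is invariant.

For a symmetric disk, parallel transport therefore identifies $S_\xx$ and $S_\yy$ as real bundles. Theorem~\ref{index} and Lemmas~\ref{framing} and~\ref{realindex} give
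\begin{equation}\label{realmain}
(\Phi_\xx-\Phi_\yy)_R=\tfrac12\mu(u)+\tfrac14\big(\sigma(\xx)-\sigma(\yy)\big)=\mu_R(u).
\end{equation}
This completes the proof of Theorem~\ref{real}(a).

\subsection{Real Heegaard moves}

\begin{proof}[Proof of Theorem~\ref{real}(b)]
Up to equivariant isotopy of $M$, real diagrams are related by real isotopies, real handleslides, and two kinds of stabilization~\cite{GM2,BGX}. The map for an isotopy counts symmetric strips with moving boundary conditions and $\mu_R=0$, so \eqref{realmain} applies.

The map for a handleslide is the product with the top generator $\Theta$ of $(\Sigma,\ba',\ba)$. After doubling, it counts symmetric quadrilaterals for $(\ba',\ba,\tau\ba,\tau\ba')$ with $\mu_R=0$. Fill the end $\Theta$ using Lemma~\ref{local}, and fill the end $\tau\Theta$ with the conjugate copy. We obtain a real spinor bundle on $[0,1]\times M$ with Euler number $\mu(u)$. So \eqref{realmain} holds again.

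A free stabilization inserts two copies of $H_0$ exchanged by $\tau$. We use Lemma~\ref{local} in one copy and transport the homotopy to the other.

A fixed point stabilization inserts one invariant copy of $H_0$, with curves $\alpha_0$ and $\tau\alpha_0$. The old and new vector fields agree outside an invariant ball. Over this ball, choose an isomorphism $g$ of their spinor bundles relative to the boundary. Its conjugate is $ge^{i\lambda}$ for an invariant function $\lambda$ vanishing on the boundary, so $ge^{i\lambda/2}$ is a real isomorphism. The ordinary difference of the two sections is zero by Lemma~\ref{local}.

It remains to compare the framings. Let $\varepsilon=\alpha_0\cdot\tau\alpha_0$, so that $\sigma$ increases by $\varepsilon$. Close up $H_0$ to the genus one splitting of $S^3$. The fixed circle has class $\alpha_0+\tau\alpha_0$, which is a meridian plus $\varepsilon$ times a longitude of $U_\alpha$. Its surface framing is therefore $\varepsilon$. So $\fr(\Sigma)$ also increases by $\varepsilon$, and $\fr(v_\xx)$ is unchanged by Lemma~\ref{framing}. Hence \eqref{realdiff} vanishes.
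\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}(c)]
The matrix $(\alpha_i\cdot\tau\alpha_j)$ is symmetric because $\tau$ reverses the orientation of $\Sigma$. Isotopies and handleslides change it by congruences. For the symmetric polygons above, which may now cross $z$, Remark~\ref{closed} gives $\gr^\Q(\xx)-\gr^\Q(\yy)=\mu(u)-2n_z(u)$. By Lemma~\ref{realindex},
\[
\gr_R^\Q(\xx)-\gr_R^\Q(\yy)=\mu_R(u)-n_z(u).
\]
So the differential has degree $-1$, and the maps for isotopies and handleslides have degree zero. Stabilizations preserve $\gr^\Q$. A free stabilization preserves $\sigma$ and adds a hyperbolic block to the matrix. A fixed point stabilization adds $\varepsilon$ both to $\sigma$ and to the signature.
\end{proof}

\section{The polarization class}

\subsection{The pushforward}

A path $u$ from $\TT_\alpha$ to $\TT_\beta$ determines a spinor bundle on $M$, which is a slice of the bundle of Section~\ref{polygon}. It is the bundle of $v^\alpha_{u(0)}$ on $U_\alpha$, the bundle $L_{u(t)}\otimes(\C\oplus T\Sigma)$ on $\{t\}\times\Sigma$, and the bundle of $-v^\beta_{u(1)}$ on $U_\beta$. This defines the line bundle $\LL$ of Theorem~\ref{pol}. In the real case we regard $\Omega$ as the space of such paths with $u(1-t)=\tau u(t)$, and then $\LL$ has an antilinear involution.

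We use Atiyah's $KR$-theory~\cite{At}, with compact supports. Let $\tilde\R$ be the line with the involution $t\mapsto1-t$. A Real bundle on $B\times[0,1]$ trivialized at the ends amounts to a family of real forms of $\C^d$ at $t=\frac12$. Hence $KR(B\times\tilde\R)=[B,U/O]$. In these terms $\rho$ is the class of $u^*T\Sym^d(\Sigma)-\C^d$, trivialized at the ends by tangent vectors to the curves.

Embed $M$ equivariantly in $\tilde\R\times\C^N$. The bundle $S_\xx$ gives the normal bundle a Real Spin$^c$ structure, and hence a Thom class. Multiplication by this class, followed by Bott periodicity, defines
\[
\pi_!:KR(B\times\inte M)\to KR(B\times\tilde\R).
\]

We will use the following case of the index theorem for families~\cite{AS}. For a family of closed Riemann surfaces over a compact base and a line bundle $L$ on it, $\ind\bar\bdry_L$ is the pushforward of $L$. If the family has a fiberwise antiholomorphic involution and $L$ is Real, the equality holds in the $KR$-theory of the base. The embedding proof of the Real index theorem is unaffected by the presence of an involution on the base.

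\subsection{Proof of Theorem~\ref{pol}}

We give the proof for real diagrams. Both sides of the formula come from relative classes on the symmetric product. The index theorem identifies the corresponding absolute classes, and a symmetry of $U_\alpha$ will remove the remaining ambiguity.

\textit{Step 1: a family of surfaces.} Attaching a symmetric pair of bands to $\Sigma$ changes neither side, since $\LL$ extends trivially over the new part of $M$. So we may assume that $\Sigma\setminus\ba$ is connected. Measure $\vartheta$ from $x_i$ on each $\alpha_i$. There is then a diffeomorphism $f$ of $\Sigma$ which is the identity near $\bdry\Sigma$ and is $(\vartheta,w)\mapsto(-\vartheta,-w)$ near each $\alpha_i$. It fixes $\xx$. It extends over $U_\alpha$, preserving $v^\alpha$, by $(\zeta,w)\mapsto(\bar\zeta,-w)$ on the handles. If we take $b$ to be an even function of $w$ alone, then $f_*v^\alpha_\yy=v^\alpha_{f(\yy)}$ for all $\yy\in\TT_\alpha$.

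Let $G$ be a wedge of two circles exchanged by an involution. Form the $\Sigma$-bundle over $G$ with monodromies $f$ and $\tau f\tau$. Give it fiberwise complex structures for which the involution is antiholomorphic, by interpolating linearly between a metric and its pullback. Let $\mathcal S\to G$ be the bundle of $d$-th symmetric products, of a slightly smaller compact surface. The divisor $\xx$ defines an invariant section. Let $\mathcal A$ be the disjoint union of the mapping torus of $f|_{\TT_\alpha}$ and its conjugate, and attach a cylinder along the natural map $\mathcal A\to\mathcal S$:
\[
\mathcal S^+=\mathcal S\cup\big(\mathcal A\times(-\infty,0]\big).
\]
A family of symmetric paths gives a proper equivariant map $B\times\tilde\R\to\mathcal S^+$, lying over the vertex of $G$. It sends $t\in[0,1]$ to $u(t)$ and $t\le0$ to $(u(0),t)$.

\textit{Step 2: two classes in $KR(\mathcal S^+)$.} Let $V$ be the vertical tangent bundle of $\mathcal S$, and let $V_\xx$ be the pullback to $\mathcal S$ of its restriction to the section $\xx$. Over the first half of $\mathcal A$, both are the complexification of the sum of the orientation lines of the curves $\alpha_i$. This identification and its conjugate extend $V-V_\xx$ to a class $\eta_1\in KR(\mathcal S^+)$. Its pullback to $B\times\tilde\R$ is $\rho|_B$, since $V_\xx$ contributes a constant map to the connected space $U/O$.

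Next embed the surface bundle equivariantly in $G\times\C^N$. Over the first circle, extend this to a fiberwise embedding of the mapping torus of $U_\alpha$ in $(-\infty,0]\times\C^N$, which is a product near $\Sigma$. Use the conjugate embedding over the second circle. Pulling back to $\mathcal S$ and $\mathcal A$, we obtain a subspace of $\mathcal S^+\times\C^N$ with a normal bundle. The spinor bundles $L_\xx\otimes(\C\oplus T\Sigma)$ on the surfaces, and those of $v^\alpha_\xx$ on the compression bodies, give this normal bundle a Thom class.

Let $L$ be the line bundle of the universal divisor. The bundle $L\otimes L_\xx^{-1}$ on the surfaces extends over the compression bodies, as the ratio of the spinor bundles of $v^\alpha_\yy$ and $v^\alpha_\xx$. Call this extension $\LL$. It is trivialized along $\bdry\Sigma$ and $\bdry U_\alpha\setminus\Sigma$. The product of $\LL-1$ with the Thom class gives, by Bott periodicity, a class $\eta_2\in KR(\mathcal S^+)$. On pulling back to $B\times\tilde\R$, our embeddings assemble into an embedding of $M$ in $\tilde\R\times\C^N$. So the pullback of $\eta_2$ is $\pi_!(\LL-1)$.

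\textit{Step 3: comparison.} Cap off the boundary of $\Sigma$ with disks. The tangent space of the symmetric product at a divisor $D$ is $H^0(\mathcal O_D(D))$. The sequence
\[
0\to\mathcal O\to\mathcal O(D)\to\mathcal O_D(D)\to0
\]
shows that $\eta_1|_{\mathcal S}=\ind\bar\bdry_L-\ind\bar\bdry_{L_\xx}$. By construction, $\eta_2|_{\mathcal S}$ is the pushforward of $L_\xx\otimes(\LL-1)=L-L_\xx$ for the complex orientation of the fibers. These are equal by the index theorem.

Hence $\eta_1-\eta_2$ comes from the group $KR(\mathcal A\times\R)$, which is $K^{-1}$ of the mapping torus of $f|_{\TT_\alpha}$. Over the vertex of $G$, it therefore comes from an $f$-invariant element of $K^{-1}(\TT_\alpha)$. But $f$ reverses every circle factor of $\TT_\alpha$, so it acts by $-1$ on this torsion-free group. The element is therefore zero. Thus $\eta_1=\eta_2$ over the vertex, and pulling back to $B\times\tilde\R$ proves the theorem.

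For an ordinary diagram, add bands until both $\Sigma\setminus\ba$ and $\Sigma\setminus\bb$ are connected. Use one such diffeomorphism for $\ba$ and another for $\bb$ as the two monodromies. The same argument then applies in complex $K$-theory, without involutions. \qed

\subsection{Proof of Corollary~\ref{cup}}

Let $\Omega_\fs$ be the component in question. The line bundle $\LL$ defines a map from $\Omega_\fs$ to the trivial component of $\operatorname{Map}_*(Y,\C P^\infty)$, which is homotopy equivalent to the torus $\TT=H^1(Y;\R)/H^1(Y;\Z)$. By Theorem~\ref{pol}, $\rho$ is the pullback of the image in $[\TT,U/O]$ of a class $\kappa\in[\TT,U]$.

The universal line bundle has Chern class $\lambda=\sum t_i\times a_i$, where the $a_i$ are a basis of $H^1(Y)$ and the $t_i$ are the dual basis of $H^1(\TT)$. By Riemann--Roch,
\[
\operatorname{ch}\kappa=\int_Y(e^\lambda-1)\,e^{c_1(\fs)/2}=\frac12\int_Y\lambda\,c_1(\fs)+\frac16\int_Y\lambda^3 .
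\]
The torus splits stably as a wedge of spheres. In this splitting, $\kappa$ has components $\pm\frac12\langle a_i\cup c_1(\fs),[Y]\rangle\in\pi_1(U)$ and $\pm\langle a_i\cup a_j\cup a_k,[Y]\rangle\in\pi_3(U)$, and no others. The map $\pi_1(U)\to\pi_1(U/O)$ is injective, and $\pi_3(U)\to\pi_3(U/O)=\Z/2$ is reduction modulo 2. So the image of $\kappa$ vanishes under the two stated conditions. If either condition fails, the image is nonzero on the 3-skeleton of $\TT$.

It remains to lift this 3-skeleton to $\Omega_\fs$. The space $\operatorname{Map}_*(Y,\C P^\infty)$ is the homotopy fiber product of the based mapping spaces of the two handlebodies over that of the closed Heegaard surface. The tori $\TT_\alpha$ and $\TT_\beta$ map to the first two by homotopy equivalences. If the genus is $g$, the symmetric product of the punctured surface has the homotopy type of the $g$-skeleton of a $2g$-torus~\cite{On}. Its map to the degree zero component of the third space is an isomorphism on $\pi_1$, and so it is $g$-connected. Hence $\Omega_\fs\to\TT$ is $(g-1)$-connected, and the lift exists for $g\ge4$. \qed

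\end{document}
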